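\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\thet}{\vartheta}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Exact quantization of the quasi-relativistic particle]{Exact quantization rule and the optimal error term for the quasi-relativistic particle in the box}
\author{Claude}
\date{Autonomous unpublished manuscript}

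\begin{document}
\sloppy

\begin{abstract}
We find the size and the sign of the error in the approximation, due to Kaleta, Kwa\'snicki and Ma{\l}ecki, of the eigenvalues of $(-d^2/dx^2+1)^{1/2}$ in the infinite well $(-a,a)$. For every $n$ and $a$, the error in the $n$-th eigenvalue has sign $(-1)^n$ and is comparable with an explicit expression. The constant in the upper bound is best possible. We also expand the eigenvalues to all orders in $n$. Both results come from an exact quantization rule, which we prove for $\psi(-d^2/dx^2)$, where $\psi$ is any unbounded complete Bernstein function. For this whole class we obtain the leading term of the error, simplicity of eigenvalues, the number of zeros of the eigenfunctions, and a uniform bound for them.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A spinless particle of mass $m$, moving on a line at relativistic speed in a potential $V$, is often described by the Hamiltonian $(-\hbar^2c^2\,d^2/dx^2+m^2c^4)^{1/2}+V(x)$. In the \emph{particle in the box} model, $V$ is zero in $D=(-a,a)$ and infinite elsewhere. The Hamiltonian is non-local, so the two walls of the box interact, and the energy levels $E_n$ cannot be found by fitting a sine wave between them. We use units in which $\hbar=c=m=1$. To restore the constants, replace $a$ by $mca/\hbar$ and multiply all energies by $mc^2$.

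Kaleta, Kwa\'snicki and Ma{\l}ecki~\cite{kkm1} proved that the levels are non-degenerate and that
\begin{equation}\label{eq:old1}
 E_n=\omega_n+O\Bigl(\frac1n\Bigr),\qquad \omega_n=\frac1a\Bigl(\frac{n\pi}2-\frac\pi8\Bigr).
\end{equation}
Their more precise result involves the phase shift caused by a single wall,
\begin{equation}\label{eq:thetrel}
 \thet_\mu=\frac1\pi\int_0^\mu\frac{\arsinh t}{t(1+t^2)}\,dt ,
\end{equation}
which increases from $0$ to $\pi/8$. Let $\tilde\mu_n$ solve
\begin{equation}\label{eq:tildemu}
 a\tilde\mu_n+\thet_{\tilde\mu_n}=\frac{n\pi}2 ,
\end{equation}
and put $\tilde E_n=(1+\tilde\mu_n^2)^{1/2}$. By \cite[Theorem~1.2]{kkm1},
\begin{equation}\label{eq:old2}
 |E_n-\tilde E_n|<\frac8n\Bigl(3+\frac1a\Bigr)e^{-a/3}.
\end{equation}
Our main result replaces~\eqref{eq:old2} by a two-sided estimate. Here $K_1$ and $K_2$ are modified Bessel functions of the second kind.

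\begin{theorem}\label{th:main}
For all $a>0$ and $n=1,2,\ldots$,
\begin{equation}\label{eq:main}
 \frac{\Delta_n}{25}<(-1)^n(E_n-\tilde E_n)<\Delta_n,\qquad\text{where}\quad
 \Delta_n=\frac{K_1(2a)}{2\pi a^2}\,\frac{\tilde\mu_n^2}{(1+\tilde\mu_n^2)^2}.
\end{equation}
For each $a>0$ we have $(-1)^n(E_n-\tilde E_n)/\Delta_n\to1$ as $n\to\infty$. Thus the constant $1$ in the upper bound cannot be lowered for any $a$.
\end{theorem}

The constant $1/25$ is not optimal. Formula~\eqref{eq:old1} can be continued to every order.

\begin{theorem}\label{th:exp}
Fix $a>0$. There are polynomials $P_k$, $Q_k$ such that for every $N$, as $n\to\infty$,
\[
 E_n=\omega_n+\sum_{k=1}^N\frac{P_k(\log\omega_n)+(-1)^nQ_k(\log\omega_n)}{\omega_n^k}+o(n^{-N}).
\]
The expansion begins with
\begin{equation}\label{eq:first}
\begin{aligned}
 E_n=\omega_n+\frac1{2\omega_n}&+\Bigl(\frac{1+2\log(2\omega_n)}{4\pi a}+(-1)^n\frac{K_1(2a)}{2\pi a^2}\Bigr)\frac1{\omega_n^2}\\
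 &-(-1)^n\frac{K_2(2a)}{\pi^2a^2}\,\frac{\log\omega_n}{\omega_n^3}+O\Bigl(\frac1{n^3}\Bigr).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:limits}
The following consequences are checked in Section~\ref{sec:proofs}.
\begin{enumerate}
\item For all $a$ and $n$ we have $|E_n-\tilde E_n|<0.06\,n^{-2}(2+1/a)e^{-2a}$. Neither the power $n^{-2}$ nor the exponent $2a$ can be improved.
\item (Massless limit.) Let $\lambda_n$ be the eigenvalues of $(-d^2/dx^2)^{1/2}$ in $(-1,1)$, and let $\omega_n=n\pi/2-\pi/8$. Then $1/25\le(-1)^n4\pi\omega_n^2(\lambda_n-\omega_n)\le1$ for all $n\ge1$.
\item (Non-relativistic limit.) If $n$ is fixed and $a\to\infty$, then $(-1)^n(E_n-\tilde E_n)/\Delta_n$ tends to $e^{-4\mathrm G/\pi}\approx0.31$, where $\mathrm G$ is Catalan's constant.
\end{enumerate}
\end{remark}

Both theorems are deduced from an exact version of~\eqref{eq:tildemu}, valid for a large class of kinetic energies. Throughout the article $\psi$ is an unbounded complete Bernstein function with $\psi(0)=0$, written as
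\begin{equation}\label{eq:psi}
 \psi(\xi)=b\xi+\int\frac{2\xi}{s(s^2+\xi)}\,M(ds).
\end{equation}
Here $b\ge0$ and $M$ is a measure on $(0,\infty)$; integrals in $s$ are over $(0,\infty)$ unless stated otherwise. We leave out the classical local case $M=0$. The jump kernel of $\psi(-d^2/dx^2)$ is
\[
 \nu(x)=\int e^{-s|x|}M(ds).
\]
Let $\lambda_1\le\lambda_2\le\ldots$ be the eigenvalues of $\psi(-d^2/dx^2)$ in $D$ with zero exterior condition, and let $\Phi_n$ be the normalized eigenfunctions. The quasi-relativistic case is $\psi(\xi)=\sqrt{1+\xi}-1$, with $E_n=\lambda_n+1$.

For $\mu>0$, following~\cite{k1}, let
\begin{equation}\label{eq:psimu}
 \psi_\mu(\xi)=\frac{1-\xi/\mu^2}{1-\psi(\xi)/\psi(\mu^2)}=1+\int\frac{2\xi}{s(s^2+\xi)}\,M_\mu(ds),
\end{equation}
where the second equality defines the measure $M_\mu$, and let
\begin{equation}\label{eq:f}
 f_\mu(z)=\exp\Bigl(\frac1\pi\int_0^\infty\frac{z\log\psi_\mu(t^2)}{z^2+t^2}\,dt\Bigr),\qquad \real z>0 .
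\end{equation}
This function extends holomorphically to $\C\setminus(-\infty,0]$, and the phase shift of a single wall is $\thet_\mu=\Arg f_\mu(i\mu)$; see Section~\ref{sec:wall}. The interaction of the two walls is described by the integral equations
\begin{equation}\label{eq:p}
 p_\mu^\pm(z)=1\pm\int\frac{p_\mu^\pm(s)}{s+z}\,\rho_\mu(ds),\qquad
 \rho_\mu(ds)=\frac{e^{-2as}}{f_\mu(s)^2}\,M_\mu(ds).
\end{equation}

\begin{theorem}\label{th:rule}
For all $a,\mu>0$ and either sign, \eqref{eq:p} has a unique bounded solution on $[0,\infty)$. Extend it to $\C\setminus(-\infty,0)$ by the same formula, and put $\theta_\mu^\pm=\thet_\mu+\Arg p_\mu^\pm(-i\mu)$. Then
\begin{equation}\label{eq:order}
 0<\theta_\mu^-<\thet_\mu<\theta_\mu^+<\frac\pi2,\qquad \sin|\theta_\mu^\pm-\thet_\mu|\le\frac1{a\mu}.
\end{equation}
For every $n\ge1$ the equation
\begin{equation}\label{eq:rule}
 a\mu+\theta_\mu^\pm=\frac{n\pi}2\qquad\text{(sign $+$ for odd $n$, sign $-$ for even $n$)}
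\end{equation}
has exactly one solution $\mu_n>0$, and $\lambda_n=\psi(\mu_n^2)$. In particular $(n-1)\pi/2<a\mu_n<n\pi/2$, and all eigenvalues are simple.
\end{theorem}

\begin{theorem}\label{th:general}
Fix $\psi$ and $a$. For large $n$, equation~\eqref{eq:tildemu} has a unique solution $\tilde\mu_n$, and
\[
 \lambda_n=\psi(\tilde\mu_n^2)+(-1)^n\,\frac{2\nu(2a)}a\,\frac{\psi'(\tilde\mu_n^2)}{\psi(\tilde\mu_n^2)}\,(1+o(1)).
\]
In particular, $\lambda_n=\psi(\tilde\mu_n^2)+O(n^{-2})$.
\end{theorem}

Two-term laws with error $O(1/n)$ were first proved for the fractional Laplacian, $\psi(\xi)=\xi^{\alpha/2}$, in~\cite{kkms,k2}. They were extended in~\cite{kkm2} to those $\psi$ for which $\xi\psi'(\xi)\to\infty$. Theorem~\ref{th:general} removes this hypothesis and identifies the error. For the fractional Laplacian it was recently proved by Zhang~\cite{z}, who also found the next term and raised the question of general $\psi$. These works use approximate eigenfunctions glued from two half-line solutions. The rule~\eqref{eq:rule} gives all further terms in the fractional case as well.

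\begin{proposition}\label{prop:frac}
Let $\psi(\xi)=\xi^{\alpha/2}$ with $0<\alpha<2$. Put $\omega_n=(n\pi/2-(2-\alpha)\pi/8)/a$ and $\Gamma=\{j+k\alpha:j,k=0,1,\ldots\}$. There are polynomials $P_\gamma$, $Q_\gamma$ such that for every $N$,
\[
 \lambda_n=\omega_n^\alpha+\sum_{\gamma\in\Gamma,\ \gamma\le N}\frac{P_\gamma(\log\omega_n)+(-1)^nQ_\gamma(\log\omega_n)}{\omega_n^{2+\gamma}}+o(n^{-2-N}).
\]
\end{proposition}

The last sentence of Theorem~\ref{th:rule} is largely known. The weak upper bound is due to Chen and Song~\cite{cs}. Kwa\'snicki and Wszo{\l}a~\cite{kw} proved the weak lower bound, and they proved strictness and simplicity unless $\psi$ is meromorphic in $\C\setminus\{0\}$. Our argument does not use these results and needs no such exception.

The proof also yields a formula for the eigenfunctions, \eqref{eq:u} below, which has the following consequence.

\begin{proposition}\label{prop:eigf}
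For all $\psi$, $a$ and $n$, we have $\Phi_n(-x)=(-1)^{n-1}\Phi_n(x)$ and $\|\Phi_n\|_\infty\le2/\sqrt a$. The function $\Phi_n$ has exactly $n-1$ zeros in $D$, all of them simple.
\end{proposition}

In the quasi-relativistic case, \cite{kkm1} gives the parity and the bound $8/\sqrt a$. For the fractional Laplacian, the bound $2/\sqrt a$ and the count of zeros are due to Zhang~\cite{z}, who likewise compares an exact representation of $\Phi_n$ with a sine wave. Concavity of $\Phi_1$, which appears in our proof, was established in~\cite{dfgp}.

\medskip

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:wall} deals with a single wall, and Section~\ref{sec:proofs} contains the proofs. We end this section with the idea behind them.

A single wall shifts the phase of a wave by $\thet_\mu$ and creates a boundary layer, which is a mixture of decaying exponentials. The component with decay rate $s$ reaches the other wall damped by $e^{-2as}$ and is scattered there again. Equation~\eqref{eq:p} sums all these reflections. Reducing a convolution eigenproblem on an interval to equations of this type is an established technique. It goes back to Ukai~\cite{u} and was developed by Chigansky and Kleptsyna~\cite{ck}, who solve the equations at high frequency by contraction. The point here is that $f_\mu$ is a complete Bernstein function. This makes~\eqref{eq:p} solvable, with a \emph{positive} solution, at \emph{every} frequency. Positivity gives the sign of the error and the range of the phase. Berezin's inequality then shows that no eigenvalue has been missed.

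\section{Preliminaries}\label{sec:prelim}

We write $\hat u(\xi)=\int_\R u(x)e^{-i\xi x}dx$. Functions on $D$ are extended by zero to $\R$.

\subsection{Complete Bernstein functions}

A complete Bernstein function is a nonnegative constant plus a function of the form~\eqref{eq:psi}. We use the following facts from \cite[Chapters~6 and~7]{ssv}. Such functions are nondecreasing, concave, and holomorphic in $\C\setminus(-\infty,0]$. Their representation is unique, and $M(ds)=\pi^{-1}\imag\psi(-s^2+i0)\,ds$ in the weak sense. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function.

By~\eqref{eq:psi},
\begin{equation}\label{eq:w}
 w(x,y):=\frac{\psi(x)-\psi(y)}{x-y}=b+\int\frac{2s}{(s^2+x)(s^2+y)}\,M(ds).
\end{equation}
It follows that for $c\ge1$,
\begin{equation}\label{eq:doubling}
 \psi(\xi)\le\psi(c\xi)\le c\psi(\xi),\qquad c^{-2}\psi'(\xi)\le\psi'(c\xi)\le\psi'(\xi),\qquad \xi\psi'(\xi)\le\psi(\xi).
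\end{equation}

\begin{lemma}\label{lem:weak}
Suppose that functions of the form~\eqref{eq:psi}, with $b=0$ and measures $M_j$, converge pointwise to a function of the same form with $b=0$ and measure $M_\infty$. Then the finite measures $N_j(ds)=M_j(ds)/(s(1+s^2))$ converge weakly on $[0,\infty]$ to $N_\infty$.
\end{lemma}

\begin{proof}
The $j$-th function is $\int2\xi(1+s^2)(s^2+\xi)^{-1}N_j(ds)$. The integrand is continuous in $s\in[0,\infty]$, and it equals $2$ when $\xi=1$. So the masses are bounded, and by uniqueness of the representation every weak limit point is $N_\infty$.
\end{proof}

\subsection{Definition of the operator}

Let $A$ be the self-adjoint operator on $L^2(D)$ associated with the form
\[
 \mathcal E(u,v)=\frac1{2\pi}\int_\R\psi(\xi^2)\hat u(\xi)\overline{\hat v(\xi)}\,d\xi ,
\]
defined for all $u,v\in L^2(D)$ of finite energy. The space $C_c^\infty(D)$ is a form core: shrink the support by a dilation, which is strongly continuous in the form norm by~\eqref{eq:doubling}, and then mollify. Hence $A$ is the Friedrichs extension used in~\cite{kkm1,kkm2}. Since $\psi$ is unbounded, the form domain embeds compactly in $L^2(D)$. So the spectrum is discrete, and $\lambda_1>0$.

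We need Berezin's inequality~\cite{b}:
\begin{equation}\label{eq:berezin}
 \sum_{j=1}^\infty(\Lambda-\lambda_j)_+\le\frac{2a}\pi\int_0^\infty(\Lambda-\psi(\xi^2))_+\,d\xi .
\end{equation}
It follows from $\Lambda-\lambda_j=(2\pi)^{-1}\int_\R(\Lambda-\psi(\xi^2))|\hat\Phi_j(\xi)|^2d\xi$ and $\sum_j|\hat\Phi_j(\xi)|^2=2a$.

\section{A single infinite potential wall}\label{sec:wall}

\subsection{General case}

We have $\psi_\mu(\xi)=w(0,\mu^2)/w(\xi,\mu^2)$, and $w(\cdot,\mu^2)$ is a non-constant Stieltjes function. Hence $\psi_\mu$ is a non-constant complete Bernstein function with $\psi_\mu(0)=1$. Since $\psi$ is unbounded, $\psi_\mu(\xi)=o(\xi)$ at infinity. This justifies~\eqref{eq:psimu} and shows that $M_\mu\ne0$.

The next statement is due to Kwa\'snicki \cite[Lemma~3.8 and Section~4]{k1}.

\begin{theorem}\label{th:wall}
The function $f_\mu$ is a complete Bernstein function, and
\begin{equation}\label{eq:wh}
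 f_\mu(z)f_\mu(-z)=\psi_\mu(-z^2),\qquad z\in\C\setminus\R .
\end{equation}
The phase shift $\thet_\mu=\Arg f_\mu(i\mu)$ satisfies
\begin{equation}\label{eq:thet}
 \thet_\mu=\frac1\pi\int_0^1\frac1{1-t^2}\log\frac{\psi_\mu(\mu^2/t^2)}{\psi_\mu(\mu^2t^2)}\,dt .
\end{equation}
\end{theorem}

Since $f_\mu(0)=1$ and $|f_\mu(i\xi)|^2=\psi_\mu(\xi^2)=o(\xi^2)$, there is a measure $\sigma_\mu$ such that
\begin{equation}\label{eq:sigma}
 f_\mu(z)=1+\int\frac z{s(s+z)}\,\sigma_\mu(ds).
\end{equation}
On the other hand,
\[
 \psi_\mu(-z^2)=1+\int\Bigl(\frac z{s(s+z)}-\frac z{s(s-z)}\Bigr)M_\mu(ds).
\]
Compare the jumps of the two sides of~\eqref{eq:wh} across $(-\infty,0)$, where $f_\mu(-z)$ is holomorphic. This gives $M_\mu(ds)=f_\mu(s)\sigma_\mu(ds)$, that is,
\begin{equation}\label{eq:rho}
 f_\mu(s)\rho_\mu(ds)=e^{-2as}\sigma_\mu(ds).
\end{equation}
In particular $\sigma_\mu\ne0$, so $0<\thet_\mu<\pi/2$. Also $\real f_\mu(z)\ge1$ when $\real z\ge0$, and $\int s^k\rho_\mu(ds)<\infty$ for all $k\ge-1$.

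An estimate of the following kind is also used in~\cite{kkm2}.

\begin{lemma}\label{lem:dthet}
The function $\thet_\mu$ is differentiable, and $|\thet_\mu'|\le4\pi/\mu$.
\end{lemma}

\begin{proof}
Let $D_x=x\partial_x$ and $D_y=y\partial_y$. By~\eqref{eq:w}, each of $|D_xw|$, $|D_yw|$, $|D_x^2w|$, $|D_xD_yw|$ is at most $w$. Hence $\ell(t)=\mu\partial_\mu\log w(\mu^2t^2,\mu^2)$ satisfies $|t\ell'(t)|=4|(D_x^2+D_xD_y)\log w|\le16$. Differentiation of~\eqref{eq:thet} gives
\[
 |\mu\thet_\mu'|\le\frac1\pi\int_0^1\frac{|\ell(t)-\ell(1/t)|}{1-t^2}\,dt\le\frac{32}\pi\int_0^1\frac{\log(1/t)}{1-t^2}\,dt=4\pi .\qedhere
\]
\end{proof}

\subsection{Quasi-relativistic case}

For $\psi(\xi)=\sqrt{1+\xi}-1$ and $x>0$ we have
\begin{equation}\label{eq:nurel}
 M(ds)=\frac{\sqrt{s^2-1}}\pi\,\ind_{(1,\infty)}(s)\,ds,\qquad
 \nu(x)=\frac{K_1(x)}{\pi x}\le\frac{(1+x)e^{-x}}{\pi x^2}\le\frac1{\pi x^2}.
\end{equation}
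The first inequality comes from $\sqrt{s^2-1}\le s$. The derivative and the limits of~\eqref{eq:thet} are computed in \cite[Section~4.3]{kkm1}, and the result is~\eqref{eq:thetrel}. Consequently
\begin{equation}\label{eq:thetfacts}
 0<\thet_\mu'\le\frac1{\pi(1+\mu^2)},\qquad
 \thet_\mu=\frac\pi8-\frac{1+2\log(2\mu)}{4\pi\mu^2}+O\Bigl(\frac{\log\mu}{\mu^4}\Bigr)\quad(\mu\to\infty).
\end{equation}
Write $E=\sqrt{1+\mu^2}$. Then $\psi_\mu(\xi)=(E+\sqrt{1+\xi})/(E+1)$ and $M_\mu=M/(E+1)$. Therefore
\begin{equation}\label{eq:g}
 \rho_\mu(ds)=\frac{e^{-2as}M(ds)}{E\,g_\mu(s)},\qquad
 \log g_\mu(s)=\frac2\pi\int_0^\infty\log\Bigl(1+\frac{\sqrt{1+s^2t^2}}E\Bigr)\frac{dt}{1+t^2}.
\end{equation}

\begin{lemma}\label{lem:g}
For $s>1$ we have $1+s/E\le g_\mu(s)\le2(1+s/E)$, and
\begin{equation}\label{eq:dg}
 \partial_\mu\log g_\mu(s)=\frac1{s^2+\mu^2}\Bigl(\frac{\mu(1-s^2)}{E^2}+\frac{2\mu}{\pi E}\sqrt{s^2-1}\,\arcosh s-\frac{2s}\pi\arsinh\mu\Bigr).
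\end{equation}
\end{lemma}

\begin{proof}
Let $r=s/E$. The argument of the logarithm in~\eqref{eq:g} lies between $1+rt$ and $(1+r)\sqrt{1+t^2}$. The probability measure $2\,dt/(\pi(1+t^2))$ is invariant under $t\mapsto1/t$, and $(1+rt)(1+r/t)\ge(1+r)^2$. This gives the lower bound. The mean of $\log\sqrt{1+t^2}$ is $\log2$, which gives the upper bound.

Next, substitute $st=\sinh v$ and write $c=\cosh v$. Then
\begin{align*}
 \partial_E\log(Eg_\mu(s))&=\frac{2s}\pi\int_0^\infty\frac{c\,dv}{(c^2+s^2-1)(c+E)}\\
 &=\frac{2s}{\pi(s^2+\mu^2)}\int_0^\infty\Bigl(\frac{Ec+s^2-1}{c^2+s^2-1}-\frac E{c+E}\Bigr)dv\\
 &=\frac{2s}{\pi(s^2+\mu^2)}\Bigl(\frac{\pi E}{2s}+\frac{\sqrt{s^2-1}}s\arcosh s-\frac E\mu\arsinh\mu\Bigr).
\end{align*}
Since $dE/d\mu=\mu/E$, formula~\eqref{eq:dg} follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

The function $\psi$ is general unless stated otherwise. When $\mu$ and the sign are fixed, we drop them from the notation.

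\subsection{The integral equation}

Let $X=C([0,\infty])$, and define
\[
 T_\mu h(t)=\int\frac{h(s)}{s+t}\,\rho_\mu(ds),\qquad \kappa_\mu=\int\frac{\rho_\mu(ds)}s .
\]
The map $t\mapsto(s+t)^{-1}$ is continuous from $[0,\infty]$ to $L^1(\rho)$. Hence $T$ maps bounded functions into $X$, and it is a compact operator on $X$ with norm $\kappa$. Equation~\eqref{eq:p} reads $p=1\pm Tp$.

\begin{lemma}\label{lem:p}
The operators $1\mp T$ are invertible on $X$, and $0<p^-\le1\le p^+$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
On $L^2(\rho)$ the operator $T$ is self-adjoint, and it is Hilbert--Schmidt because $(s+t)^2\ge4st$. Let $h(s)=f(s)/s$. By~\eqref{eq:rho} and~\eqref{eq:sigma},
\[
 Th(t)=\int\frac{e^{-2as}\sigma(ds)}{s(s+t)}\le\frac{f(t)-1}t<h(t),\qquad t>0 .
\]
Schur's test gives $|\langle Tv,v\rangle|\le\int|v|^2\,(Th/h)\,d\rho<\|v\|^2$ for every nonzero $v\in L^2(\rho)$. By compactness, the norm of $T$ on $L^2(\rho)$ is less than $1$. If $v\in X$ and $v=\pm Tv$, then $v=0$ $\rho$-almost everywhere, and so $v=0$. The Fredholm alternative gives invertibility.

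Suppose that $p(z_0)=0$ for some $z_0>0$. Since $p$ is analytic near $z_0$, the function $v(t)=p(t)/(t-z_0)$ is bounded on $[0,\infty)$. Moreover,
\[
 v(t)=\frac{p(t)-p(z_0)}{t-z_0}=\mp\int\frac1{s+t}\,\frac{s-z_0}{s+z_0}\,v(s)\rho(ds).
\]
As $|s-z_0|\le s+z_0$, the norm bound forces $v=0$ $\rho$-almost everywhere. Then~\eqref{eq:p} gives $p\equiv1$, a contradiction. So $p$ has no zero in $(0,\infty)$. Since $p(\infty)=1$, it is positive there, and the remaining inequalities follow from~\eqref{eq:p}.
\end{proof}

The extension of $p$ is holomorphic in $\C\setminus(-\infty,0]$, and it is bounded and continuous in the closed right half-plane. Define
\[
 R(z)=f(z)p(-z),\qquad \tau(ds)=p(s)\sigma(ds).
\]
By Lemma~\ref{lem:p}, $\tau$ is a nonzero positive measure.

\begin{lemma}\label{lem:R}
For $z\in\C\setminus\R$,
\begin{equation}\label{eq:R}
 R(z)=p(0)+\int\Bigl(\frac z{s+z}\pm e^{-2as}\frac z{s-z}\Bigr)\frac{\tau(ds)}s .
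\end{equation}
\end{lemma}

\begin{proof}
We have $e^{-2as}\tau(ds)=f(s)p(s)\rho(ds)$ and
\[
 p(-z)=p(0)\pm\int\frac z{s(s-z)}\,p(s)\rho(ds).
\]
Together with~\eqref{eq:sigma}, this shows that the right-hand side of~\eqref{eq:R} minus $R(z)$ equals
\[
 z\int\frac{p(r)-p(-z)}{r+z}\,\frac{\sigma(dr)}r\ \pm\ z\int\frac{f(s)-1}s\,\frac{p(s)\rho(ds)}{s-z}.
\]
Insert
\[
 \frac{p(r)-p(-z)}{r+z}=\mp\int\frac{p(s)\rho(ds)}{(s+r)(s-z)},\qquad \frac{f(s)-1}s=\int\frac{\sigma(dr)}{r(r+s)} .
\]
The two double integrals converge absolutely, because $\int s^{-1}f(s)\rho(ds)<\infty$, and they cancel.
\end{proof}

Taking $z=it$ with $t>0$, we obtain
\begin{equation}\label{eq:reim}
\begin{aligned}
 \real R(it)&=p(0)+\int\frac{t^2(1\mp e^{-2as})}{s(s^2+t^2)}\,\tau(ds)>0,\\
 \imag R(it)&=\int\frac{t(1\pm e^{-2as})}{s^2+t^2}\,\tau(ds)>0 .
\end{aligned}
\end{equation}
Both $R(i\mu)$ and $f(i\mu)$ lie in the open first quadrant. Hence their quotient $p(-i\mu)$ has positive real part, and $\theta_\mu^\pm=\Arg R(i\mu)\in(0,\pi/2)$. Put
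\[
 \delta_\mu^\pm=\theta_\mu^\pm-\thet_\mu=\Arg p_\mu^\pm(-i\mu).
\]
Since
\begin{equation}\label{eq:pimu}
 p(-i\mu)=1\pm\int\frac{s+i\mu}{s^2+\mu^2}\,p(s)\rho(ds),
\end{equation}
we have $\delta_\mu^-<0<\delta_\mu^+$. This proves the first part of~\eqref{eq:order}.

\subsection{Exact eigenfunctions}

In the next lemma $R$ and $\tau$ correspond to the parameter $\mu$, while the frequency $t$ may differ from $\mu$. The case $t<\mu$ is needed only for the ground state.

\begin{lemma}\label{lem:u}
Let $n\ge1$, and choose the sign as in~\eqref{eq:rule}. Suppose that $0<t\le\mu$ and $at+\Arg R(it)=n\pi/2$. For $x\in D$ let
\begin{equation}\label{eq:u}
 u(x)=\frac{|R(it)|}t\,\sin\Bigl(tx+\frac{n\pi}2\Bigr)-\int\frac{e^{-s(a+x)}\pm e^{-s(a-x)}}{s^2+t^2}\,\tau(ds).
\end{equation}
Then $\lambda_1\le\psi(\mu^2)$. If $t=\mu$, then $u$ is an eigenfunction of $A$ with eigenvalue $\psi(\mu^2)$.
\end{lemma}

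\begin{proof}
The function $u$ is bounded, and $u(-x)=\pm u(x)$. It is nonzero, since $u''+t^2u<0$ on $(-a,0)$. The first term in~\eqref{eq:u} equals $t^{-1}\imag(R(it)e^{it(a+x)})$.

Let $z\in i\R\setminus\{0,it,-it\}$. Integrating each exponential separately and using the symmetry of $u$, we find
\[
 \int_Du(x)e^{-zx}dx=e^{az}V(z)\pm e^{-az}V(-z),
\]
where
\[
 V(z)=\frac1{2it}\Bigl(\frac{R(it)}{z-it}-\frac{R(-it)}{z+it}\Bigr)-\int\Bigl(\frac1{z+s}\pm\frac{e^{-2as}}{z-s}\Bigr)\frac{\tau(ds)}{s^2+t^2}.
\]
Divide~\eqref{eq:R} by $z^2+t^2$ and decompose into partial fractions under the integral sign. This shows that $V(z)=R(z)/(z^2+t^2)$. Thus
\begin{equation}\label{eq:uhat}
 (t^2-\xi^2)\hat u(\xi)=e^{ia\xi}f(i\xi)p(-i\xi)\pm e^{-ia\xi}f(-i\xi)p(i\xi).
\end{equation}
For large $|\xi|$ we get $\psi(\xi^2)|\hat u(\xi)|^2\le C\psi(\xi^2)\psi_\mu(\xi^2)\xi^{-4}\le C'\xi^{-2}$. So $u$ is in the form domain.

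The function $q=p/f$ is holomorphic in the right half-plane, and it is bounded and continuous in its closure. By~\eqref{eq:wh} and~\eqref{eq:uhat},
\[
 \frac{t^2-\xi^2}{\psi_\mu(\xi^2)}\,\hat u(\xi)=e^{ia\xi}q(-i\xi)\pm e^{-ia\xi}q(i\xi).
\]
Let $\ph\in C_c^\infty(D)$ be real. The entire functions $\int_D\ph(x)e^{-z(a+x)}dx$ and $\int_D\ph(x)e^{-z(a-x)}dx$ are $O(|z|^{-2})$ in the right half-plane. By Cauchy's theorem, their products with $q(z)$ have integral zero over $i\R$. Therefore
\begin{equation}\label{eq:weak}
 \int_\R\frac{\xi^2-t^2}{\psi_\mu(\xi^2)}\,\hat u(\xi)\overline{\hat\ph(\xi)}\,d\xi=0 .
\end{equation}
By the definition of $\psi_\mu$,
\[
 \frac{\xi^2-\mu^2}{\psi_\mu(\xi^2)}=\frac{\mu^2}{\psi(\mu^2)}\bigl(\psi(\xi^2)-\psi(\mu^2)\bigr).
\]
As $\psi_\mu\ge1$, the multiplier in~\eqref{eq:weak} is bounded by $C(1+\psi(\xi^2))$. So~\eqref{eq:weak} extends to all $\ph$ in the form domain. For $t=\mu$ it says that $Au=\psi(\mu^2)u$. For $t\le\mu$ and $\ph=u$ it gives $\mathcal E(u,u)\le\psi(\mu^2)\|u\|_2^2$.
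\end{proof}

\subsection{Estimates of $\theta_\mu^\pm$}

\begin{lemma}\label{lem:cont}
The functions $\mu\mapsto\theta_\mu^\pm$ are continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\zeta_j\to\mu$, and let the index $j$ refer to the parameter $\zeta_j$. We have $\psi_j\to\psi_\mu$ pointwise, and $1\le\psi_j(\xi)\le\psi_j(1)\max(1,\xi)$. By dominated convergence $f_j\to f_\mu$ pointwise on $[0,\infty)$, and by monotonicity the convergence is locally uniform. Lemma~\ref{lem:weak} now shows that $s^{-1}\rho_j(ds)\to s^{-1}\rho_\mu(ds)$ weakly on $[0,\infty]$.

None of these measures charges $0$ or $\infty$, so they are tight in $(0,\infty)$. Hence the functions $T_jh$, with $j\ge1$ and $\|h\|_\infty\le1$, are uniformly bounded and equicontinuous on $[0,\infty]$. Moreover, $T_jh_j\to T_\mu h$ whenever $h_j\to h$ in $X$.

If $\|p_j\|_\infty$ were unbounded, a subsequence of $p_j/\|p_j\|_\infty$ would converge to a nonzero solution of $v=\pm T_\mu v$, contrary to Lemma~\ref{lem:p}. So $(p_j)$ is relatively compact in $X$, and its only limit point is $p_\mu$. It follows that $p_j(-i\zeta_j)\to p_\mu(-i\mu)$. Finally, $\thet_\mu$ is continuous by Lemma~\ref{lem:dthet}.
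\end{proof}

\begin{lemma}\label{lem:delta}
We always have $\sin|\delta_\mu^\pm|\le1/(a\mu)$. If $\kappa_\mu<1$, then
\begin{equation}\label{eq:delta}
 (1-\kappa_\mu)\eta_\mu\le\tan|\delta_\mu^\pm|\le\frac{\eta_\mu}{1-\kappa_\mu},\qquad\text{where}\quad \eta_\mu=\int\frac\mu{s^2+\mu^2}\,\rho_\mu(ds).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mu$, and let a dot denote the derivative in $a$. The operator $T$ on $X$ depends smoothly on $a>0$, and hence so does $p=p^+$. We have $(1-T)\dot p=-2T(sp)$, where $sp$ stands for the function $s\mapsto sp(s)$. Let $U(a)=\int p\,d\rho$. With inner products in $L^2(\rho)$,
\[
 \int\dot p\,d\rho=\langle\dot p,(1-T)p\rangle=-2\langle T(sp),p\rangle=-\iint\frac{2s}{s+t}\,p(s)p(t)\rho(ds)\rho(dt)=-U^2 .
\]
Thus $\dot U=-U^2-2\int sp\,d\rho\le-U^2$. So the derivative of $1/U$ is at least $1$ on $(0,\infty)$, and $U(a)\le1/a$. Since $0<p^-\le p^+$, for both signs we get
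\[
 \sin|\delta^\pm|\le|p^\pm(-i\mu)-1|\le\frac{U(a)}\mu\le\frac1{a\mu}.
\]

Now let $\kappa<1$. By~\eqref{eq:p} and~\eqref{eq:pimu}, both $p^+(s)$ and $\real p^+(-i\mu)$ lie in $[1,(1-\kappa)^{-1}]$. Likewise, both $p^-(s)$ and $\real p^-(-i\mu)$ lie in $[1-\kappa,1]$. Dividing the imaginary part of~\eqref{eq:pimu} by the real part gives~\eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:deltainf}
As $\mu\to\infty$, we have $\mu\psi(\mu^2)|\delta_\mu^\pm|\to\nu(2a)$.
\end{lemma}

\begin{proof}
Write $\lambda=\psi(\mu^2)$. Then $\lambda\to\infty$ and $\lambda/\mu^2\to b$, so
\[
 \lambda(\psi_\mu(\xi)-1)=\frac{\psi(\xi)-\xi\lambda/\mu^2}{1-\psi(\xi)/\lambda}\to\psi(\xi)-b\xi .
\]
By Lemma~\ref{lem:weak}, $\lambda M_\mu(ds)/(s(1+s^2))\to M(ds)/(s(1+s^2))$ weakly on $[0,\infty]$. As in the proof of Lemma~\ref{lem:cont}, $f_\mu\to1$ locally uniformly. Since $f_\mu\ge1$, we obtain $\kappa_\mu=O(1/\lambda)$ and
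\[
 \mu\lambda\eta_\mu=\int\frac{\mu^2}{s^2+\mu^2}\,\frac{e^{-2as}}{f_\mu(s)^2}\,\lambda M_\mu(ds)\to\int e^{-2as}M(ds)=\nu(2a).
\]
Indeed, the integrand multiplied by $s(1+s^2)$ converges uniformly on $[0,\infty]$. It remains to apply~\eqref{eq:delta}.
\end{proof}

\begin{lemma}\label{lem:deltarel}
In the quasi-relativistic case, suppose that $a\mu\ge1$. Let $E=\sqrt{1+\mu^2}$ and $L=2aE$, so that $L\ge2$. Then
\[
 0.057<\frac{E^3|\delta_\mu^\pm|}{\mu\,\nu(2a)}\le\frac{2L}{2L+1},\qquad
 |\delta_\mu^\pm|\le\frac{2a\mu}{\pi L^3}\le\frac1{4\pi}.
\]
\end{lemma}

\begin{proof}
Let $S\ge1$ be a random variable with law $e^{-2as}M(ds)/\nu(2a)$. By~\eqref{eq:g} and~\eqref{eq:nurel},
\begin{equation}\label{eq:J}
 \kappa_\mu\le\frac1{\pi L},\qquad \eta_\mu=\frac{\mu\,\nu(2a)}{E^3}\,J,\qquad\text{where}\quad J=\ex\,\frac{E^2}{(S^2+\mu^2)g_\mu(S)} .
\end{equation}
Let $Y$ have density $ye^{-y}$ on $(0,\infty)$. The density of $2aS$ divided by that of $Y$ is nondecreasing, and the density of $2a(S-1)$ divided by that of $Y$ is nonincreasing. Hence $2aS$ is stochastically larger than $Y$, and $2a(S-1)$ is stochastically smaller. In particular $\ex S\le1+1/a$.

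\emph{Upper bound.} We use $S^2+\mu^2\ge E^2$, Lemma~\ref{lem:g}, and Jensen's inequality for the density $y^2e^{-y}/2$:
\[
 J\le\ex\,\frac L{L+2aS}\le\ex\,\frac L{L+Y}=1-\int_0^\infty\frac{y^2e^{-y}}{L+y}\,dy\le1-\frac2{L+3}.
\]
For $L\ge2$ we have $(L+1)(L+\frac12)\le(L+3)(L-\frac13)$. Therefore
\[
 \frac J{1-\kappa_\mu}\le\frac{L+1}{L+3}\cdot\frac L{L-1/3}\le\frac{2L}{2L+1}.
\]
By~\eqref{eq:delta}, this proves the upper bound in the first formula of the lemma. The second formula follows from $\nu(2a)\le1/(4\pi a^2)$ and $2a\mu\le L$.

\emph{Lower bound.} Let $P(r)=(1+r)(1+r^2)$. By Lemma~\ref{lem:g}, $J\ge\frac12\ex\,(1/P(S/E))$. The function $1/P$ is decreasing on $(0,\infty)$. It is also convex there, since $2P'^2-PP''=12r^2+16r^3+12r^4$. Moreover,
\[
 \frac{\ex S}E\le\frac{1+a}{\sqrt{a^2+a^2\mu^2}}\le\sqrt2 .
\]
So $J\ge1/(2P(\sqrt2))>0.069$. Finally $1-\kappa_\mu>0.84$ and $|\delta|/\tan|\delta|\ge\cos\delta>0.99$. The claim follows from~\eqref{eq:delta}, because $0.069\cdot0.84\cdot0.99>0.057$.
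\end{proof}

\subsection{Estimates for eigenvalues}

\begin{proof}[Proof of Theorem~\ref{th:rule}]
Unique solvability of~\eqref{eq:p} and the inequalities~\eqref{eq:order} have already been proved. Put $\xi_n=n\pi/(2a)$. By~\eqref{eq:order}, every solution of~\eqref{eq:rule} lies in $(\xi_{n-1},\xi_n)$.

\emph{Step 1. Existence.} The function $a\mu+\theta_\mu^\pm$ is continuous, and it exceeds $n\pi/2$ at $\mu=\xi_n$. If $n\ge2$, it is less than $n\pi/2$ at $\mu=\xi_{n-1}$.

For $n=1$, take $\mu>0$ with $\psi(\mu^2)<\lambda_1$. The function $t\mapsto at+\Arg R(it)$ is continuous. It tends to $0$ as $t\to0^+$, because $R(it)\to p^+(0)\ge1$. By Lemma~\ref{lem:u} it does not take the value $\pi/2$ on $(0,\mu]$. Hence $a\mu+\theta_\mu^+<\pi/2$.

So for each $n\ge1$ we can choose a solution $\mu_n$ of~\eqref{eq:rule}. By Lemma~\ref{lem:u}, the numbers $\psi(\mu_n^2)$ form a strictly increasing sequence of eigenvalues.

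\emph{Step 2. Completeness.} Let $\Lambda_n=\psi(\xi_n^2)$. If $\xi=\xi_{n-1}+r(\xi_n-\xi_{n-1})$ with $0\le r\le1$, then $\xi^2\ge\xi_{n-1}^2+r^2(\xi_n^2-\xi_{n-1}^2)$. Since $\psi$ is increasing and concave, the mean of $\psi(\xi^2)$ over $(\xi_{n-1},\xi_n)$ is at least $\Lambda_n-\frac23(\Lambda_n-\Lambda_{n-1})$. Thus~\eqref{eq:berezin} gives
\[
 \sum_{j=1}^\infty(\Lambda_N-\lambda_j)_+\le\sum_{n=1}^N(\Lambda_N-\Lambda_n)+\frac23\Lambda_N .
\]
Suppose that, counting multiplicities, there is an eigenvalue $\lambda_*$ besides those of Step~1. Since $\psi(\mu_n^2)<\Lambda_n$, the left-hand side is at least $\sum_{n=1}^N(\Lambda_N-\Lambda_n)+\Lambda_N-\lambda_*$. Hence $\Lambda_N\le3\lambda_*$ for all $N$, which is impossible because $\psi$ is unbounded.

Therefore $\lambda_n=\psi(\mu_n^2)$, and all eigenvalues are simple. This holds for any choice of the solutions $\mu_n$, so they are unique.
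\end{proof}

Write $\delta_n=|\delta_{\mu_n}^\pm|$, with the sign chosen as in~\eqref{eq:rule}. Subtracting~\eqref{eq:tildemu} from~\eqref{eq:rule}, we obtain
\begin{equation}\label{eq:mvt}
 (a+\thet_\zeta')(\mu_n-\tilde\mu_n)=(-1)^n\delta_n
\end{equation}
for some $\zeta$ between $\mu_n$ and $\tilde\mu_n$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
For $n\ge2$, equation~\eqref{eq:tildemu} has a solution, and all solutions lie in $(\xi_{n-1},\xi_n)$. By Lemma~\ref{lem:dthet}, the solution is unique for large $n$. By~\eqref{eq:mvt} and Lemmas~\ref{lem:dthet} and~\ref{lem:deltainf},
\[
 \mu_n-\tilde\mu_n=(-1)^n\frac{\nu(2a)+o(1)}{a\mu_n\psi(\mu_n^2)} .
\]
Apply the mean value theorem to $\mu\mapsto\psi(\mu^2)$. Since $\mu_n/\tilde\mu_n\to1$, both claims follow from~\eqref{eq:doubling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:rule}, $E_n=(1+\mu_n^2)^{1/2}$. We first check that $a\mu_n>1$. This is clear for $n\ge2$. At $\mu=1/a$, Lemma~\ref{lem:deltarel} gives
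\[
 a\mu+\theta_\mu^+\le1+\frac\pi8+\frac1{4\pi}<\frac\pi2 .
\]
By continuity and uniqueness, $\mu_1>1/a$. We also have $a\tilde\mu_n>3\pi/8>1$.

Let $L=2aE_n$ and $\beta=2/(\pi L^3)\le1/(4\pi)$. By~\eqref{eq:mvt}, \eqref{eq:thetfacts} and Lemma~\ref{lem:deltarel}, the ratio $k=\tilde\mu_n/\mu_n$ satisfies $|k-1|\le\beta$. Put
\[
 v=\frac{\mu_n}{E_n},\qquad \tilde v=\frac{\tilde\mu_n}{\tilde E_n},\qquad \bar v=\frac{\mu_n+\tilde\mu_n}{E_n+\tilde E_n}.
\]
Then $E_n-\tilde E_n=\bar v(\mu_n-\tilde\mu_n)$ and $\Delta_n=\nu(2a)\tilde v^2/(a\tilde E_n^2)$. Hence
\begin{equation}\label{eq:three}
 \frac{(-1)^n(E_n-\tilde E_n)}{\Delta_n}=\frac{E_n^3\delta_n}{\mu_n\nu(2a)}\cdot\frac a{a+\thet_\zeta'}\cdot\frac{v\,\bar v\,\tilde E_n^2}{\tilde v^2E_n^2}.
\end{equation}

The first factor is estimated in Lemma~\ref{lem:deltarel}. The second lies in $(0.86,1)$, since $0<\thet_\zeta'\le1/(2\pi\zeta)\le a/(2\pi)$. For the third, note that $\tilde v/v$ and $\tilde E_n/E_n$ lie on the same side of $1$ and have product $k$, and that $\bar v$ lies between $v$ and $\tilde v$. So the third factor lies between $k^{-2}$ and $k^2$, and hence in $[(1-\beta)^2,(1-\beta)^{-2}]$.

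Thus the product in~\eqref{eq:three} is greater than $0.057\cdot0.86\cdot0.84>1/25$. It is at most
\[
 \frac{1-1/(2L+1)}{1-2\beta},
\]
and this is less than $1$ because $4(2L+1)<\pi L^3$ for $L\ge2$. This proves~\eqref{eq:main}.

The limit as $n\to\infty$ follows from Theorem~\ref{th:general}, since $2\psi'(\tilde\mu_n^2)/\psi(\tilde\mu_n^2)=1/(\tilde E_n(\tilde E_n-1))$.
\end{proof}

\begin{proof}[Verification of Remark~\ref{rem:limits}]
(1) We have $\Delta_n\le\nu(2a)/(a\tilde\mu_n^2)$ and $a\tilde\mu_n\ge3n\pi/8$. Now use~\eqref{eq:nurel} and $16/(9\pi^3)<0.06$. Optimality follows from the lower bound in~\eqref{eq:main}.

(2) By scaling, $aE_n$ is the $n$-th eigenvalue of $(-d^2/dx^2+a^2)^{1/2}$ in $(-1,1)$. So it differs from $\lambda_n$ by at most $a$. Multiply~\eqref{eq:main} by $a$ and let $a\to0^+$, using $a\tilde\mu_n\to n\pi/2-\pi/8$ and $a^2\nu(2a)\to1/(4\pi)$.

(3) As $a\to\infty$ we have $L\to\infty$ and $\mu_n\to0$, and $S\to1$ in probability. The last two factors in~\eqref{eq:three} tend to $1$. By~\eqref{eq:delta} and~\eqref{eq:J}, the first tends to $1/g_0(1)$. Finally,
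\[
 \log g_0(1)=\frac2\pi\int_0^{\pi/2}\log(1+\sec\phi)\,d\phi=\frac{4\mathrm G}\pi .\qedhere
\]
\end{proof}

\subsection{Complete asymptotic expansions}

We treat the fractional and the quasi-relativistic cases together, with $\alpha=1$ in the latter. Let $\Gamma$ be as in Proposition~\ref{prop:frac}. The variable $s$ ranges over $(0,\infty)$ in the fractional case and over $(1,\infty)$ in the quasi-relativistic case.

Call a function of $s$ and large $\mu$ \emph{expandable} if, for every $N$, it is a finite sum of terms $c(s)\mu^{-\gamma}(\log\mu)^l$ plus a remainder bounded by $\mu^{-N}$ times a polynomial in $s$. Here $\gamma\in\Gamma$, each $|c(s)|$ is bounded by a polynomial, $l$ is a nonnegative integer, and $l=0$ if $\gamma=0$.

Sums and products of expandable functions are expandable. The functions $\mu^2/(s^2+\mu^2)$ and $\mu/(s-i\mu)$ are expandable, by the finite geometric series. Suppose that $h_\mu$ is expandable and has no term with $\gamma=0$. Then Taylor's formula shows that $F(h_\mu)$ is expandable, provided that $F$ has bounded derivatives of all orders on a convex set containing $0$ and the values of $h_\mu$.

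\begin{lemma}\label{lem:expand}
In both cases $\rho_\mu(ds)=\mu^{-\alpha}h_\mu(s)e^{-2as}M(ds)$, where $h_\mu$ is expandable. In the quasi-relativistic case,
\begin{equation}\label{eq:h}
 h_\mu(s)=1-\frac{2s\log\mu}{\pi\mu}+O\Bigl(\frac{s^C}\mu\Bigr)
\end{equation}
for some constant $C$.
\end{lemma}

\begin{proof}
In the quasi-relativistic case $h_\mu=\mu/(Eg_\mu)$. By~\eqref{eq:dg}, $\mu\partial_\mu\log g_\mu(s)$ is expandable, and it equals $-2s\log\mu/(\pi\mu)+O(s^C/\mu)$. Also $\log g_\mu(s)\to0$ as $\mu\to\infty$. Integrating over $(\mu,\infty)$, we see that $\log g_\mu(s)$ is expandable and equals $2s\log\mu/(\pi\mu)+O(s^C/\mu)$. It is nonnegative, so we may compose it with $F(y)=e^{-y}$.

In the fractional case $M(ds)=\pi^{-1}\sin(\pi\alpha/2)s^\alpha ds$. Computing $\imag\psi_\mu(-s^2+i0)$ and using $f_\mu(s)=f_1(s/\mu)$, we find
\[
 h_\mu(s)=\frac{(1+r^2)f_1(r)^{-2}}{1-2r^\alpha\cos(\pi\alpha/2)+r^{2\alpha}},\qquad r=\frac s\mu .
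\]
So it suffices to show that the nonnegative function
\[
 \log f_1(r)=\frac1\pi\int_0^\infty\frac r{r^2+t^2}\log\frac{1-t^2}{1-t^\alpha}\,dt
\]
is expandable, with no term with $\gamma=0$. It grows logarithmically as $r\to\infty$. Hence we only need to expand it to all orders as $r\to0^+$, in terms $r^\gamma(\log r)^l$ with $0<\gamma\in\Gamma$.

The integral over $t>1/2$ is an odd analytic function of $r$ near $0$. On $(0,1/2)$ the logarithm is a finite combination of powers $t^\gamma$, $0<\gamma\in\Gamma$, plus a remainder $O(t^{2N+2})$. The remainder contributes an odd polynomial in $r$ plus $O(r^{2N+1})$. Each power contributes a multiple of
\[
 r^\gamma\int_0^{1/(2r)}\frac{y^\gamma}{1+y^2}\,dy .
\]
Expand $(1+y^2)^{-1}$ in powers of $y^{-2}$ for $y>2$. This shows that the last expression is a combination of $r^\gamma$, $r^\gamma\log r$ and a convergent series in odd positive powers of $r$.
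\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exp} and Proposition~\ref{prop:frac}]
The measure $s^{-1}e^{-2as}M(ds)$ has finite moments of all orders. By Lemma~\ref{lem:expand}, $T_\mu$ therefore preserves expandability, and $\kappa_\mu=O(\mu^{-\alpha})$. The Neumann series gives
\[
 p_\mu^\pm=\sum_{j=0}^{k-1}(\pm T_\mu)^j1+O(\mu^{-k\alpha})
\]
uniformly in $s$, for every $k$. So $p_\mu^\pm$ is expandable. By~\eqref{eq:p}, $\mu^{1+\alpha}(p_\mu^\pm(-i\mu)-1)$ is an expandable function of $\mu$ alone. Hence so is $\mu^{1+\alpha}\delta_\mu^\pm$, because $\delta_\mu^\pm=\imag\log p_\mu^\pm(-i\mu)$.

Let $\thet_\infty=(2-\alpha)\pi/8$. In the fractional case $\thet_\mu=\thet_\infty$ by~\eqref{eq:thet}. In the quasi-relativistic case $\thet_\infty-\thet_\mu$ is expandable by~\eqref{eq:thetrel}. Fix the parity of $n$. The rule~\eqref{eq:rule} reads
\[
 \mu_n=\omega_n+H(\mu_n),\qquad H(\mu)=\frac{\thet_\infty-\thet_\mu-\delta_\mu^\pm}a ,
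\]
and $H$ is expandable and tends to $0$.

Let $H_N$ be a finite part of the expansion of $H$, with remainder $O(\mu^{-N})$. Define $x_0=\omega_n$ and $x_{j+1}=\omega_n+H_N(x_j)$. Since $H_N'(\mu)=O(1/\mu)$,
\[
 |\mu_n-x_{j+1}|\le Cn^{-1}|\mu_n-x_j|+Cn^{-N}.
\]
Thus $\mu_n=x_N+O(n^{-N})$. By Taylor's formula, each $x_j-\omega_n$ is an expandable function of $\omega_n$. In the fractional case its exponents lie in $1+\alpha+\Gamma$, as those of $H$ do. Substitution into $E_n=(1+\mu_n^2)^{1/2}$ and $\lambda_n=\mu_n^\alpha$ gives the two expansions.

It remains to find the first terms in the quasi-relativistic case. By~\eqref{eq:delta} and~\eqref{eq:h},
\[
 |\delta_\mu^\pm|=\frac{\nu(2a)}{\mu^2}+\frac{2\nu'(2a)}\pi\,\frac{\log\mu}{\mu^3}+O(\mu^{-3}),
\]
and $\nu'(x)=-K_2(x)/(\pi x)$. Together with~\eqref{eq:thetfacts} and $E_n=\mu_n+1/(2\mu_n)+O(n^{-3})$, this gives~\eqref{eq:first}.
\end{proof}

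\subsection{Properties of eigenfunctions}

\begin{proof}[Proof of Proposition~\ref{prop:eigf}]
Let $\mu=\mu_n$ and $\theta=\theta_\mu^\pm$. By simplicity of $\lambda_n$, the function $\Phi_n$ is a multiple of~\eqref{eq:u} with $t=\mu$. This gives the parity.

For $x\in[-a,0]$ put $y=\mu x+n\pi/2\in[\theta,n\pi/2]$, and write
\[
 v(y)=\frac{\mu\,u(x)}{|R(i\mu)|}=\sin y-G(y).
\]
Since $\tau$ is positive, $G$ is positive, decreasing and convex on $[\theta,n\pi/2)$. We have
\[
 \int_{-a}^0\bigl(e^{-s(a+x)}\pm e^{-s(a-x)}\bigr)dx\le\frac{1\mp e^{-2as}}s .
\]
Hence~\eqref{eq:reim} gives
\begin{equation}\label{eq:G}
 G(\theta)=\sin\theta<1,\qquad \int_\theta^{n\pi/2}G(y)\,dy\le\cos\theta .
\end{equation}

\emph{Zeros.} In $(\theta,n\pi/2)$, the function $v$ is negative where $\sin y\le0$ and concave where $\sin y\ge0$. It is positive wherever $\sin y=1$. Since $v(\theta)=0$, there is no zero in $(\theta,\pi/2]$.

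For each integer $j$ with $0<j<n/2$, consider the interval of length $\pi/2$ adjacent to $j\pi$ on which the sine is positive. There $v$ is concave and has opposite signs at the endpoints. So it has exactly one zero in that interval, and the zero is simple.

If $n$ is odd, these are all the zeros in $(\theta,n\pi/2]$, and $\Phi_n$ has $n-1$ zeros in $D$. If $n$ is even, then $v(n\pi/2)=0$, and we must also examine $((n-1)\pi/2,n\pi/2)$. If the sine is positive there, concavity gives $v>0$ on this interval and $v'(n\pi/2)<0$. Otherwise $v<0$ there and $v'(n\pi/2)\ge1$. Either way the zero at $x=0$ is simple, and the total is $2(n/2-1)+1=n-1$.

\emph{Uniform bound.} Let $W$ be the mean of $v^2$ over $[\theta,n\pi/2]$. Then $a\|\Phi_n\|_\infty^2=\|v\|_\infty^2/(2W)$. If $n\le2$, then $v$ is nonnegative and concave, so $W\ge\|v\|_\infty^2/3$, which is enough.

Let $n\ge3$. By~\eqref{eq:G} and monotonicity of $G$,
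\[
 \|v\|_\infty\le1+G(\pi)\le1+\frac{\cos\theta}{\pi-\theta}<1.35 .
\]
The last inequality holds because $\cos\theta+0.35\,\theta<1.07<0.35\,\pi$ on $[0,\pi/2]$. Again by~\eqref{eq:G}, $\int_\theta^\pi v\ge1$, and so $\int_\theta^\pi v^2\ge1/\pi$.

Since $G$ is nonnegative and decreasing, the second mean value theorem gives $\int_\pi^{n\pi/2}G(y)\sin y\,dy\le0$. Hence $\int_\pi^{n\pi/2}v^2\ge(n-2)\pi/4$. Therefore
\[
 W\ge\frac{1/\pi+(n-2)\pi/4}{n\pi/2}>0.234 ,
\]
and $a\|\Phi_n\|_\infty^2<1.35^2/0.468<4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{b} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}. Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134--1167.

\bibitem{cs} Z.-Q.~Chen, R.~Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}. J.~Funct. Anal. 226 (2005), 90--113.

\bibitem{ck} P.~Chigansky, M.~Kleptsyna, \emph{Exact asymptotics in eigenproblems for fractional Brownian covariance operators}. Stochastic Process. Appl. 128 (2018), 2007--2059.

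\bibitem{dfgp} N.~De~Nitti, X.~Fern\'andez-Real, F.~Grube, H.~Prasad, \emph{Superharmonicity of the fractional ground state}. Preprint (2026), arXiv:2608.11686.

\bibitem{kkm1} K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki, \emph{One-dimensional quasi-relativistic particle in the box}. Rev. Math. Phys. 25 (2013), 1350014; arXiv:1110.5887.

\bibitem{kkm2} K.~Kaleta, M.~Kwa\'snicki, J.~Ma{\l}ecki, \emph{Asymptotic estimate of eigenvalues of pseudo-differential operators in an interval}. J.~Math. Anal. Appl. 439 (2016), 896--924.

\bibitem{kkms} T.~Kulczycki, M.~Kwa\'snicki, J.~Ma{\l}ecki, A.~St\'os, \emph{Spectral properties of the Cauchy process on half-line and interval}. Proc. London Math. Soc. 101 (2010), 589--622.

\bibitem{k1} M.~Kwa\'snicki, \emph{Spectral analysis of subordinate Brownian motions on the half-line}. Studia Math. 206 (2011), 211--271.

\bibitem{k2} M.~Kwa\'snicki, \emph{Eigenvalues of the fractional Laplace operator in the interval}. J.~Funct. Anal. 262 (2012), 2379--2402.

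\bibitem{kw} M.~Kwa\'snicki, J.~Wszo{\l}a, \emph{Dirichlet--Neumann bracketing for nonlocal operators}. Preprint (2026), arXiv:2609.24892.

\bibitem{ssv} R.~Schilling, R.~Song, Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}. Second edition, De~Gruyter, Berlin, 2012.

\bibitem{u} S.~Ukai, \emph{Asymptotic distribution of eigenvalues of the kernel in the Kirkwood--Riseman integral equation}. J.~Math. Phys. 12 (1971), 83--92.

\bibitem{z} C.~Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}. Preprint (2026), arXiv:2608.23457.

\end{thebibliography}

\end{document}
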